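\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\af}{\alpha}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\sm}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ta}{\tau}
\newcommand{\om}{\omega}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cV}{{\mathcal{V}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\cR}{{\mathcal{R}}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\Tr}{{\mathrm{Tr}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\ind}{{\mathrm{ind}}}
\newcommand{\card}{{\mathrm{card}}}
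\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\tta}{{\widetilde{\tau}}}
\newcommand{\idssuca}{infinite dimensional simple separable unital C*-algebra}

\title[Tracial rank zero for crossed products]{Tracial rank zero
 for crossed products without a Rokhlin hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L55; Secondary 46L35, 46L40.}

\begin{document}

\setcounter{section}{-1}

\begin{abstract}
Let $A$ be an \idssuca\ with tracial rank zero.
We prove three results about crossed products of such algebras.
Nuclearity is not assumed, and the tracial state space is arbitrary.
\begin{itemize}
\item
If a countable locally finite group acts on $A,$
and every tracial state on the crossed product is induced from $A,$
then the crossed product is simple and has tracial rank zero.
\item
This fails for every other countable group,
even for strongly outer actions.
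For $\Z$ it fails for an automorphism with the Rokhlin property,
which answers a question of Lin.
\item
The hypothesis on traces cannot be replaced by
real rank zero of the crossed product,
even for the group of order two.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

Tracial rank zero, due to Lin~\cite{Ln1, Ln2},
asks that a simple C*-algebra be locally finite dimensional
away from a small, approximately central projection.
Phillips introduced the tracial Rokhlin property
in order to carry this condition over to crossed products.
His main theorem (Theorem~2.6 of~\cite{Ph}) states that
if $A$ is an \idssuca\ with tracial rank zero,
and $\af$ is an action of a finite group $G$ on $A$
with the tracial Rokhlin property,
then $C^* (G, A, \af)$ has tracial rank zero.

Such an action creates no new traces:
every tracial state on the crossed product
factors through the conditional expectation onto $A$
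(Proposition~5.7 of~\cite{ELPW}).
We show that this consequence of the tracial Rokhlin property
is all that is needed,
and we find exactly which groups can be allowed.
For algebras $A$ as above, we prove the following.
\begin{itemize}
\item
If $G$ is countable and locally finite,
and every tracial state on the crossed product is induced from $A,$
then the crossed product is simple and has tracial rank zero
(Theorem~\ref{T:Main}).
\item
If $G$ is countable and not locally finite,
there is a strongly outer action of $G$ on some such $A$
whose reduced crossed product is simple, has a unique tracial state,
and is not even MF
(Theorem~\ref{T:NonLF}).
Thus the first result characterizes locally finite groups
(Corollary~\ref{C:Char}).
\item
There is an action of $\Z_2$ on some such $A$ whose crossed product
is simple, has real rank zero, stable rank one,
and just two extreme tracial states,
but does not have tracial rank zero
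(Theorem~\ref{T:Z2}).
\end{itemize}

The first result covers all strongly outer actions of locally finite groups.
For finite groups, strong outerness was known to imply
the tracial Rokhlin property when $A$ has a unique tracial state
(Theorem~5.5 of~\cite{ELPW})
or finitely many extreme tracial states
(Theorem~3.7 of~\cite{MS}).
The theorem of Phillips was extended to the weak tracial Rokhlin property
in~\cite{FG},
but for the algebras considered here
the two properties agree~\cite{FW}.
Our result goes beyond all of these,
even for finite groups and a unique trace,
since it applies to some actions
in which every automorphism is weakly inner
(Remark~\ref{R:Twist}).

For nuclear algebras there is another route to tracial rank zero,
through ${\mathcal{Z}}$-stability and classification;
see~\cite{ELNW}.
Restrictions on the tracial state space have recently been removed
from that theory by the equivariant ${\mathcal{Z}}$-stability
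theorems of OpenAI~\cite{OA} and Gardella~\cite{Ga},
which supply the hypothesis of the local-to-global principle
of Szab\'{o} and Wouters~\cite{SW}.
These theorems assume ${\mathcal{Z}}$-stability of $A,$
which does not follow from tracial rank zero~\cite{NW}.
We give a direct proof of the consequence of them that we need.

The second result, for $G = \Z,$
gives a negative answer to Problem~P1 of Lin~\cite{Ln3},
which asks whether tracial rank zero passes to the crossed product
by an automorphism with a Rokhlin property.
It also shows that Theorem~2.9 of~\cite{LO}
(in the numbering of the arXiv version),
on the tracial cyclic Rokhlin property,
does not hold in the generality stated there.
(Its proof puts a cutdown of the implementing unitary
in a subalgebra which is only known to contain
one of its two off diagonal corners.)
The later theorem in~\cite{Ln3},
which assumes nuclearity, the Universal Coefficient Theorem,
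and a condition in $KL (A, A),$ is not affected.

The third result concerns the best statement one could hope for
about finite groups.
Some hypothesis is needed,
since real rank zero can be lost in the crossed product
(Example~9 of~\cite{El}).
It is natural to guess that this is the only thing that can go wrong,
and we show that it is not.
We do not obtain a necessary and sufficient condition
on an individual action,
and we make no claim that the counterexamples can be chosen nuclear.

Both counterexamples use Kazhdan projections
to count multiplicities in approximate representations.
This idea goes back to Wassermann~\cite{Ws}.
The closest earlier work is Ozawa's proof that
the hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal~\cite{Oz},
and Moradi's proof that quasidiagonal traces
need not form a face~\cite{Mo}.
Both use a ladder of representations with geometrically decaying weights,
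and Moradi derives exact recurrences for ranks,
of the kind which appear in Proposition~\ref{P:Index}.
What is added here is an equivariant form of the obstruction,
and its realization in crossed products
of simple algebras with tracial rank zero.

Section~\ref{Sec:Comp} develops invariant central projections
and a comparison lemma for arbitrary actions of finite groups.
Section~\ref{Sec:CrPrd} proves the first result.
The obstruction is in Section~\ref{Sec:Obs},
and Sections \ref{Sec:NonLF} and~\ref{Sec:Z2}
contain the two constructions.

We write $T (A)$ for the tracial state space,
$T (A)^G$ for its invariant part,
and $\| a \|_{2, \ta} = \ta (a^* a)^{1/2}.$
The normalized and unnormalized matrix traces are $\tr$ and $\Tr.$
The symbol $\precsim$ denotes Cuntz subequivalence.
Thus, for a projection $p,$
the relation $p \precsim x$ means that $p$ is
Murray-von Neumann equivalent to a projection
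in the hereditary subalgebra generated by $x.$
The standard unitaries in a crossed product are $u_g,$
and $E$ is the standard conditional expectation.
A symmetry is a selfadjoint unitary.
We fix a free ultrafilter $\om$ on $\N.$

\section{Invariant central projections and comparison}\label{Sec:Comp}

This section shows that approximate equations in a crossed product
can be solved one trace at a time,
and deduces a comparison lemma.
No outerness is required for these results.
We start with the definitions and the standard facts we use.

A simple separable unital C*-algebra $A$ has {\emph{tracial rank zero}}
if for every finite set $\cF \subset A,$ every $\ep > 0,$
and every nonzero $x \in A_+,$
there is a finite dimensional subalgebra $F \subset A,$
with identity $p,$ such that $1 - p \precsim x$ and
\[
\| [p, a] \| < \ep
\qquad {\text{and}} \qquad
\dist (p a p, F) < \ep
\qquad {\text{for all $a \in \cF.$}}
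\]
(See Proposition~2.3 of~\cite{Ph}.)
A tracial state $\ta$ is {\emph{quasidiagonal}}
if there are unital completely positive maps $\beta_n$
to matrix algebras, asymptotically multiplicative in norm,
such that $\tr \circ \beta_n \to \ta$ pointwise.

\begin{prp}\label{P:Facts}
Let $A$ be an \idssuca\ with tracial rank zero.
\begin{enumerate}
\item\label{F:RR0}
$A$ has real rank zero.
If $p, q$ are projections over $A$ with $\ta (p) < \ta (q)$
for all $\ta \in T (A),$ then $p \precsim q.$
Matrix algebras over $A$ and nonzero corners of $A$
have tracial rank zero.
\item\label{F:Div}
For every $n,$ every projection in $A$ is a sum of orthogonal projections
$p_0, \ldots, p_n$ with $p_0 \precsim p_1 \sim \cdots \sim p_n.$
\item\label{F:Dense}
For $\ta \in T (A)$ let $\tta = \tr \otimes \ta$ on $M_m (A).$
For every nonzero projection $f \in M_m (A)$ and $\eta > 0,$
there is a nonzero projection $e \in A$ such that
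$\tta (f) - \eta < \ta (e) < \tta (f)$ for all $\ta \in T (A).$
\item\label{F:QD}
Every tracial state on $A$ is quasidiagonal.
\end{enumerate}
\end{prp}

\begin{proof}
Part~(\ref{F:RR0}) is in~\cite{Ln1} and~\cite{Ln2},
and~(\ref{F:Div}) is Lemma~2.3 of~\cite{OP}.
For~(\ref{F:Dense}), divide $f$ as in~(\ref{F:Div})
into $p_0, \ldots, p_{m n},$ with $n$ large.
By~(\ref{F:RR0}), the projection $p_1 + \cdots + p_{n - 1}$
is equivalent to one of the form $e_{1, 1} \otimes e,$ and this $e$ works.
By~(\ref{F:Div}), the projection $p$ in the definition
can be chosen with $1 - p$ uniformly small in trace.
For~(\ref{F:QD}) (see~\cite{Br}), compress by $p,$
apply a conditional expectation onto $F,$
and represent $F$ with suitable multiplicities.
\end{proof}

\begin{dfn}\label{D:Induced}
Let $\af$ be an action of a discrete group $G$ on a unital C*-algebra $A.$
We say that $\af$ has {\emph{only induced traces}}
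if every tracial state on $C^*_{\mathrm{r}} (G, A, \af)$
has the form $\ta \circ E$ with $\ta \in T (A)^G.$
As in~\cite{MS}, $\af$ is {\emph{strongly outer}}
if, for every $g \neq 1$ and every $\af_g$-invariant $\ta \in T (A),$
the extension of $\af_g$ to $\pi_{\ta} (A)''$ is outer.
\end{dfn}

The next lemma is well known; compare~\cite{Bd}.

\begin{lem}\label{L:Traces}
In the situation of Definition~\ref{D:Induced},
let $\sm$ be a tracial state on $C^*_{\mathrm{r}} (G, A, \af),$
let $\ta = \sm |_A,$ and let $M = \pi_{\ta} (A)''.$
For each $g \in G$ there is a unique contraction $x_g \in M$ such that
$\sm (a u_g) = \ta (a x_g)$ for $a \in A,$
and it satisfies $\af_g (y) x_g = x_g y$ for $y \in M.$
In particular, a strongly outer action has only induced traces.
\end{lem}

\begin{proof}
The element $x_g$ exists because $| \sm (a u_g) | \leq \ta ( | a | ).$
The relation follows from $\sm (a \af_g (y) u_g) = \sm (y a u_g).$
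If $x_g \neq 0,$ its polar decomposition gives
a nonzero $\af_g$-invariant central projection $z \in M$
such that $\af_g$ is inner on $z M.$
If $g \neq 1,$ the trace $\ta (z \, \cdot \,) / \ta (z)$
then violates strong outerness.
\end{proof}

From here to the end of Section~\ref{Sec:CrPrd},
$A$ is an \idssuca\ with tracial rank zero,
$G$ is a countable locally finite group (possibly finite),
$\af$ is an action of $G$ on $A,$ and $B = C^* (G, A, \af).$
The letter $K$ denotes a finite subgroup,
and $B_K = C^* (K, A, \af) \subset B.$
The union of the algebras $B_K$ is dense in $B.$
If $\ta \in T (A)$ is invariant, we also write $\ta$ for $\ta \circ E.$

Let $m = \card (K).$
The regular representation is an embedding
$\iota \colon B_K \to M_m (A)$ such that
the diagonal part of $\iota (b)$ is
$\iota (E (b)) = {\mathrm{diag}} \big( \af_g^{-1} (E (b)) \big)_{g \in K}.$
A positive $m \times m$ matrix is dominated by $m$ times its diagonal, so
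\begin{equation}\label{Eq:PP}
b \leq m E (b) \qquad {\text{for all $b \in (B_K)_+.$}}
\end{equation}

Let $A^{\om}$ be the quotient of $l^{\infty} (\N, A)$ by the ideal of
sequences with $\lim_{\om} \sup_{\ta} \| a_n \|_{2, \ta} = 0.$
A {\emph{limit trace}} on $A^{\om}$
is one of the form $(a_n) \mapsto \lim_{\om} \ta_n (a_n),$
with $\ta_n \in T (A).$
The conclusion of the next proposition is
equivariant uniform property~$\Gamma,$ in the sense of~\cite{SW}.
For ${\mathcal{Z}}$-stable algebras,
stronger results are in~\cite{OA} and~\cite{Ga}.

\begin{prp}\label{P:Gamma}
For every $K$ and $n,$ there are $K$-invariant projections
$t_1, \ldots, t_n \in A^{\om} \cap A',$ with sum $1,$
such that $\ta (a t_i) = \ta (a) / n$
for all $a \in A,$ all $i,$ and all limit traces $\ta.$
\end{prp}

\begin{proof}
Set $m = \card (K).$
Given $F$ and $p$ as in the definition of tracial rank zero,
$F' \cap p A p$ is a direct sum of corners of $A.$
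By Proposition~\ref{P:Facts}(\ref{F:Div}),
it contains a copy of $M_{2 m}$ whose identity is as close to $p$
in trace as we wish.
Applying this in each coordinate shows that
$A^{\om} \cap S'$ contains a unital copy of $M_{2 m}$
for every separable subalgebra $S \subset A^{\om}.$

Suppose $S$ is $K$-invariant.
Let $q$ be a minimal projection of this copy of $M_{2 m},$
and set $b = \sum_{g \in K} \af_g (q).$
For $s \in S_+$ and a limit trace $\ta,$ we have
$\ta (s \af_g (q)) = \ta (s) / (2 m)$
and $\ta (s \af_g (q) \af_h (q)) \geq 0.$
So $\ta (s b) = \frac{1}{2} \ta (s)$
and $\ta (s b^2) \geq \frac{1}{2} \ta (s).$
Thus $d = m^{-1} \big( b - \frac{1}{2} \big)$ is
an invariant selfadjoint contraction in $A^{\om} \cap S'$
such that, with $c = 1 / (4 m^2),$
\begin{equation}\label{Eq:Mart}
\ta (s d) = 0
\qquad {\text{and}} \qquad
\ta (s d^2) \geq c \ta (s)
\qquad {\text{for all $s \in S_+.$}}
\end{equation}
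Choose $d_1, d_2, \ldots$ in this way,
using $S = C^* (A, d_1, \ldots, d_{j - 1})$ for $d_j.$

For $a \in A_+$ and a limit trace $\ta$ with $\ta (a) > 0,$
the state $x \mapsto \ta (a x) / \ta (a)$
on the commutative algebra $C^* (1, d_1, d_2, \ldots)$
is a probability measure $\mu.$
By~(\ref{Eq:Mart}), for every such $\mu$
the $d_j$ are martingale differences
with conditional variances at least $c.$
For $N \in \N,$ set $V_0 = 0,$ and define recursively
\[
\theta_j = \min (1, \, N - V_{j - 1})^{1/2}
\qquad {\text{and}} \qquad
V_j = V_{j - 1} + \theta_j^2 d_j^2 \leq N.
\]
Then set $X_N = N^{- 1/2} \sum_{j = 1}^{N^2} \theta_j d_j.$
Each $\theta_j$ is a continuous function of $d_1, \ldots, d_{j - 1},$
so $X_N$ is a sum of martingale differences bounded by $N^{- 1/2},$
and the sum of their squares is $V_{N^2} / N.$
Wherever $V_{N^2} < N - 1,$ all $\theta_j$ equal $1,$
so that $\sum_{j \leq N^2} d_j^2 < N.$
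But $\sum_{j \leq N^2} d_j^2$ is at least $c N^2$
plus a sum of $N^2$ martingale differences bounded by $1.$
By Chebyshev's inequality, for large $N$ this event has probability at most
$N^2 / (c N^2 - N)^2.$
So $V_{N^2} / N \to 1$ in probability, uniformly in $\mu.$

The martingale central limit theorem (Theorem~2.3 of~\cite{Mc})
implies that row sums of a martingale difference array
converge in distribution to the standard Gaussian,
provided the entries tend uniformly to zero
and the sums of their squares tend to $1$ in probability.
We may apply it along any sequence of measures $\mu.$
Hence, for each bounded continuous $f,$
the integrals $\int f (X_N) \, d \mu$ converge
to the Gaussian integral of $f,$ uniformly in $\mu.$

Given $\eta > 0,$ choose continuous $f_1, \ldots, f_n \colon \R \to [0, 1]$
with disjoint supports,
such that the Gaussian integrals of $f_i$ and $f_i^2$
are within $\eta$ of $1/n.$
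For large $N,$ the elements $t_i = f_i (X_N)$ are
orthogonal invariant positive contractions in $A^{\om} \cap A',$ and
$| \ta (a t_i^k) - \ta (a) / n | \leq 2 \eta \ta (a)$
for $k = 1, 2,$ all $a \in A_+,$ and all limit traces $\ta.$
Let $\eta \to 0$ and take a diagonal sequence.
\end{proof}

The next lemma is a simple form of the local-to-global principles
of~\cite{CETWW} and~\cite{SW}.
By a {\emph{system}} we mean a finite list
of noncommutative *-polynomials in finitely many
rectangular matrix variables,
whose coefficients (including constant terms)
are matrices of compatible sizes over some $B_K.$
For a tuple $x$ of values of the variables,
the {\emph{defect}} $\Delta (x)$ is the sum of $c^* c$
over all entries $c$ of all the polynomials evaluated at $x.$

\begin{lem}\label{L:Patch}
Consider a system such that, for each $\ta \in T (A)^G,$
there are tuples $x$ of contractive matrices over $\pi_{\ta} (B)''$
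with $\ta (\Delta (x))$ arbitrarily small.
Then for every $\dt > 0$ there are $K$
and a tuple $x$ of contractive matrices over $B_K$
such that $\ta (\Delta (x)) < \dt$ for all $\ta \in T (A)^G.$
\end{lem}

\begin{proof}
By the Kaplansky Density Theorem,
the tuples in the hypothesis can be taken over $\bigcup_K B_K.$
Some convex combination of the functions $\ta \mapsto \ta (\Delta (x))$
is less than $\dt$ on all of $T (A)^G.$
Otherwise, the Hahn-Banach Theorem would give
a probability measure on $T (A)^G$
for which all these functions have integral at least $\dt,$
and its barycenter would violate the hypothesis.
Allowing repetitions, we get $K$ and tuples $x^{(1)}, \ldots, x^{(n)}$
over $B_K$ such that
$\frac{1}{n} \sum_i \ta (\Delta (x^{(i)})) < \dt$
for all $\ta \in T (A)^G.$
We may assume that $B_K$ contains the coefficients.

The projections $t_i$ of Proposition~\ref{P:Gamma}
commute with $B_K$ in $C^* (K, A^{\om}).$
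So $x = \sum_i t_i x^{(i)}$ is a tuple of contractions,
and $E (\Delta (x)) = \sum_i t_i E (\Delta (x^{(i)})).$
It follows that $\ta (E (\Delta (x))) < \dt$
whenever $\ta$ is the limit trace defined by a sequence in $T (A)^G.$
Lift $x$ to a sequence of tuples of contractions over $B_K.$
If each of them failed the conclusion at some trace,
the corresponding limit trace would give a contradiction.
\end{proof}

\begin{lem}\label{L:Cut}
For every $K$ and $\eta > 0$ there is $\dt > 0$ with the following property.
If $c \in B_K$ satisfies $\ta (c^* c) < \dt$ for all $\ta \in T (A)^K,$
and $e \in A$ is a projection,
then there is a projection $r \leq e$ in $A$
such that $\| c (e - r) \| < \eta$ and $\ta (r) < \eta$
for all $\ta \in T (A).$
\end{lem}

\begin{proof}
Set $m = \card (K)$ and $a = e E (c^* c) e.$
Every tracial state on $A$ is dominated by $m$ times an invariant one,
so $\ta (a) < m \dt$ for all $\ta \in T (A).$
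Choose a positive element $a_0 \in e A e$ with finite spectrum
such that $\| a - a_0 \| < \dt,$
and let $r$ be its spectral projection for $[\dt^{1/2}, \infty).$
Then $\ta (r) \leq (m + 1) \dt^{1/2},$
and~(\ref{Eq:PP}) gives $\| c (e - r) \|^2 \leq m (\dt^{1/2} + \dt).$
\end{proof}

\begin{lem}\label{L:Compare}
Let $f \in B_K$ be a projection,
and let $y, y_0 \in B_K$ be positive contractions such that $y y_0 = y_0$
and $\sm (f) \leq \sm (y_0)$ for all $\sm \in T (B_K).$
\begin{enumerate}
\item\label{C:One}
If $f \in A$ and $\eta > 0,$ there is a projection $f_0 \leq f$ in $A$
such that $f_0 \precsim y$ in $B_K$
and $\ta (f - f_0) < \eta$ for all $\ta \in T (A).$
\item\label{C:Two}
For every nonzero projection $r \in A,$ we have $f \precsim y \oplus r$
over $B_K.$
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ta \in T (A)^K.$
In $\pi_{\ta} (B_K)'',$ the center valued trace of $f$
is at most that of the support projection of $y_0.$
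So there is a partial isometry $v$ in this algebra with $v^* y v = f.$
Lemma~\ref{L:Patch}, applied to the group $K,$
gives contractions $v \in B_K$ for which $c = f - v^* y v$
has $\ta (c^* c)$ arbitrarily small, uniformly in $\ta \in T (A)^K.$

For~(\ref{C:One}), we may assume $\eta < 1.$
Lemma~\ref{L:Cut}, with $e = f,$ gives $f_0 \leq f$
with the required trace and with $\| f_0 - f_0 v^* y v f_0 \| < 1.$
So $f_0 \precsim y.$
For~(\ref{C:Two}), apply Lemma~\ref{L:Cut} with $e = 1$
and $\eta = \min_{\ta \in T (A)} \ta (r).$
We get a projection $r_0 \precsim r$ such that
$\| f - (v^* y v + c r_0) \| < 1.$
Then $f (v^* y v + c r_0) f$ is invertible in $f B_K f,$
whence $f \precsim y \oplus r_0.$
\end{proof}

\section{Crossed products by actions with only induced traces}\label{Sec:CrPrd}

The regular representation puts $B_K$ inside $M_m (A),$
which has tracial rank zero.
To prove the main theorem,
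we move finite dimensional subalgebras of $M_m (A)$ back into $B.$
The hypothesis on traces makes this possible in each weak closure.
The results of Section~\ref{Sec:Comp} then take us
from the weak closures to norm estimates.
The last step is modelled on Brown's passage
from approximation of traces to tracial rank zero in~\cite{Br}.

\begin{lem}\label{L:Inverse}
Suppose $\af$ has only induced traces.
Let $\ta \in T (A)^G$ and set $N = \pi_{\ta} (B)''.$
Let $\iota \colon B_K \to M_m (A)$ be the regular representation,
let $\cF \subset B_K$ be finite, and let $\dt > 0.$
Then there is a unital homomorphism $\theta \colon M_m (A) \to N$
such that $\| \theta (\iota (b)) - b \|_{2, \ta} < \dt$ for $b \in \cF,$
and $\sm \circ \theta = \tr \otimes (\sm |_A)$
for every normal tracial state $\sm$ on $N.$
\end{lem}

\begin{proof}
Let $M$ and $N_K$ be the weak closures of $A$ and $B_K$ in $N.$
Let $Z$ be the center of $N,$
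and let $\Phi \colon N \to Z$ be the center valued trace.
For $z \in Z_+,$ the functional $b \mapsto \ta (z b)$ is a trace on $B,$
so by hypothesis $\ta (z b) = \ta (z E (b)).$
Therefore $\Phi = \Phi \circ E.$
The map $\iota$ extends to a normal embedding of $N_K$ in $M_m (M).$
Define a faithful normal tracial map by
$\Psi = \Phi \circ (\tr \otimes \id) \colon M_m (M) \to Z.$
For $b \in N_K$ we have
\[
\Psi (\iota (b))
 = \frac{1}{m} \sum_{g \in K} \Phi (u_g^* E (b) u_g)
 = \Phi (E (b))
 = \Phi (b).
\]

Finite subsets of $M$ are approximated in $\| \cdot \|_{2, \ta}$
by finite dimensional subalgebras, so $M$ is injective.
Hence so are $M_m (M)$ and its subalgebra $\iota (N_K).$
By~\cite{Cn}, each of these is generated by an increasing sequence
of finite dimensional unital subalgebras.
Since $A$ has no finite dimensional representations,
$N$ is of type~$\mathrm{II}_1.$
So projections in $N$ are classified by $\Phi,$
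and every element of $Z$ between $0$ and $\Phi (p)$
is the value of $\Phi$ on a subprojection of $p.$
We can therefore embed the finite dimensional subalgebras of $M_m (M)$
in $N$ one after another, compatibly,
and obtain a normal unital homomorphism
$\theta_0 \colon M_m (M) \to N$ with $\Phi \circ \theta_0 = \Psi.$

On a finite dimensional subalgebra of $N_K,$
the map $\theta_0 \circ \iota$ and the inclusion
have the same center valued trace,
so they are unitarily equivalent in $N.$
Taking this subalgebra large enough gives a unitary $u$
such that $\theta = \Ad (u) \circ \theta_0$ satisfies the estimate.
The last condition follows from $\sm \circ \Phi = \sm.$
\end{proof}

\begin{thm}\label{T:Main}
Let $A$ be an \idssuca\ with tracial rank zero.
Let $\af$ be an action of a countable locally finite group $G$ on $A$
which has only induced traces.
Then $C^* (G, A, \af)$ is simple and has tracial rank zero.
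\end{thm}

\begin{proof}
We identify $T (B)$ with $T (A)^G.$
This set is nonempty and compact, and its elements are faithful on $B.$
We will repeatedly enlarge $K$ using the following observation.
If $b \in \bigcup_K B_K$ is selfadjoint
and $\sm (b) > 0$ for all $\sm \in T (B),$
then $\sm (b) > 0$ for all $\sm \in T (B_K)$ once $K$ is large enough.
Indeed, otherwise a weak* limit point of state extensions
of the offending traces would be an offending trace on $B.$

Step~1: Simplicity, and reduction to an estimate on traces.
Let $x \in B_+$ have norm $1.$
Choose $K$ and $x_0 \in (B_K)_+$ of norm $1$
with $\| x - x_0 \| < \frac{1}{4}.$
Set $y_0 = \big( x_0 - \frac{3}{4} \big)_+$
and $y = \min \big( 1, (4 x_0 - 2)_+ \big).$
Then $y y_0 = y_0 \neq 0$ and $y \precsim x.$
Choose a nonzero projection $f \in A$ with $\sm (f) < \sm (y_0)$
for all $\sm \in T (B).$
After enlarging $K,$ Lemma~\ref{L:Compare}(\ref{C:One})
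gives a nonzero projection $r \in A$ with $r \precsim x.$
Since $r$ is full in $A,$ this shows that $B$ is simple.

Write $r$ as a sum of nonzero orthogonal projections $r_1, r_2 \in A.$
Suppose $q \in \bigcup_K B_K$ is a projection such that
$\sm (1 - q) < \sm (r_1)$ for all $\sm \in T (B).$
Then Lemma~\ref{L:Compare}(\ref{C:Two}), for large $K,$
gives $1 - q \precsim r_1 \oplus r_2 \precsim x.$

Now fix a finite subgroup $K_0,$
a finite selfadjoint set $\cF \subset B_{K_0},$ and $\ep > 0.$
We will find $K,$ a finite dimensional C*-algebra $F,$
elements $\rho (b) \in F,$
and a homomorphism $\kappa \colon F \to B_K,$
such that $q = \kappa (1)$ satisfies
\begin{equation}\label{Eq:Goal}
\| b q - \kappa (\rho (b)) \| < 2 \ep
\qquad {\text{and}} \qquad
\sm (1 - q) < 2 \ep
\end{equation}
for $b \in \cF$ and $\sm \in T (B).$
The first inequality implies $\| [q, b] \| < 2 \ep$
and $\dist (q b q, \kappa (F)) < 2 \ep,$
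so this will prove the theorem.

Step~2: An approximate solution in the trace norms.
Let $\iota \colon B_{K_0} \to M_m (A)$ be the regular representation.
Choose a finite dimensional subalgebra $F \subset M_m (A),$
with identity $p,$ and elements $\rho (b) \in F,$ such that
$\| \iota (b) p - \rho (b) \| < \ep$ for $b \in \cF$
and $\tta (1 - p) < \ep$ for $\ta \in T (A).$
Write $F = \bigoplus_l M_{k (l)},$ with matrix units $f^{(l)}_{i, j},$
and set $k = \sum_l k (l).$
We also regard $F$ as the block diagonal scalar matrices in $M_k.$
Set $\eta = \ep / (3 k).$
By Proposition~\ref{P:Facts}(\ref{F:Dense}),
there are projections $e_l, g_l \in A$ such that, for all $\ta \in T (A),$
\[
\tta \big( f^{(l)}_{1, 1} \big) - 2 \eta
 < \ta (g_l) < \ta (e_l) < \tta \big( f^{(l)}_{1, 1} \big).
\]
The projection $e = \bigoplus_l 1_{k (l)} \otimes e_l \in M_k (A)$
commutes with $F \subset M_k.$
Consider the following system,
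in variables $v$ and $d_b$ (for $b \in \cF$) which are $1 \times k$ matrices:
\begin{equation}\label{Eq:System}
v^* v - e,
\qquad
b v - v \rho (b) - \ep d_b \quad (b \in \cF).
\end{equation}

Let $\ta \in T (A)^G,$ and let $N$ and $\theta$
be as in Lemma~\ref{L:Inverse}.
Comparison in $N$ gives partial isometries $s_l$
with $s_l^* s_l = e_l$ and $s_l s_l^* \leq \theta \big( f^{(l)}_{1, 1} \big).$
Let $v$ be the row with entries $\theta \big( f^{(l)}_{i, 1} \big) s_l.$
Then $v^* v = e,$ and $\theta (z) v = v z$ for $z \in F.$
The rows $d_b = \ep^{-1} \theta (\iota (b) p - \rho (b)) v$
are contractions, and
\[
b v - v \rho (b) - \ep d_b = \big( b - \theta (\iota (b)) \big) v.
\]
The right hand side can be made arbitrarily small
in $\| \cdot \|_{2, \ta}.$
So Lemma~\ref{L:Patch} applies.
For any $\dt > 0,$ we get $K \supset K_0$
and contractions $v$ and $d_b$ over $B_K$
whose defect $\Delta$ satisfies $\sm (\Delta) < \dt^2$
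for all $\sm \in T (B).$
After enlarging $K,$ this holds for all $\sm \in T (B_K).$

Step~3: Passage to the norm.
Take $\dt$ smaller than $\ta (e_l - g_l) = \ta (e_l) - \ta (g_l)$
for all $l$ and all $\ta \in T (A).$
For each $l,$ use functional calculus in $e_l B_K e_l$ to define
\[
y_0 = \big( e_l - \dt^{-1} e_l \Delta e_l \big)_+
\qquad {\text{and}} \qquad
y = \min \big( e_l, \, (2 e_l - \dt^{-1} e_l \Delta e_l)_+ \big).
\]
Then $y y_0 = y_0,$
and $\sm (y_0) \geq \sm (e_l) - \dt \geq \sm (g_l)$ for $\sm \in T (B_K).$
By Lemma~\ref{L:Compare}(\ref{C:One}),
there is a projection $e_l' \in {\overline{y B_K y}}$ such that
$\sm (e_l') > \sm (g_l) - \eta$ for all $\sm \in T (B).$
We have $e_l' \leq e_l$ and $\| e_l' \Delta e_l' \| \leq 2 \dt.$
So every entry $c$ of the matrices~(\ref{Eq:System})
satisfies $\| c e_l' \| \leq (2 \dt)^{1/2}.$
The projection $e' = \bigoplus_l 1_{k (l)} \otimes e_l'$
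commutes with $F,$ and
\[
\| e' v^* v e' - e' \| \leq k (2 \dt)^{1/2}
\qquad {\text{and}} \qquad
\| b v e' - v e' \rho (b) \| \leq \ep + k (2 \dt)^{1/2}.
\]
If $\dt$ is small enough, in terms only of $k,$ $\ep,$ and $\cF,$
then $w = v e' (e' v^* v e')^{- 1/2}$ is defined
and satisfies $w^* w = e'$ and $\| b w - w \rho (b) \| < 2 \ep$
for $b \in \cF.$
Define $\kappa (z) = w z w^*$ for $z \in F.$
This is a homomorphism,
and the first part of~(\ref{Eq:Goal}) holds.
Finally, for $\sm \in T (B),$ with $\ta = \sm |_A,$
\[
\sm (q) = \sum_l k (l) \sm (e_l') > \tta (p) - 3 k \eta > 1 - 2 \ep.
\qedhere
\]
\end{proof}

\begin{cor}\label{C:Outer}
For $A$ and $G$ as in Theorem~\ref{T:Main},
the crossed product is simple and has tracial rank zero
if $\af$ is strongly outer,
or if the crossed product has a unique tracial state.
\end{cor}

\begin{proof}
In the first case, use Lemma~\ref{L:Traces}.
In the second, the unique trace is induced because $T (A)^G \neq \varnothing.$
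\end{proof}

\begin{rmk}\label{R:Twist}
Even for finite groups,
Theorem~\ref{T:Main} applies to actions
which do not have the tracial Rokhlin property.
Let $G = \Z_2 \times \Z_2,$ and let $A$ have a unique tracial state $\ta.$
Let $\beta$ be any action of $G$ on $A$ which is implemented
by a unitary representation in $\pi_{\ta} (A)''.$
(It may well be pointwise outer on $A.$)
Let $\af$ be the tensor product of $\beta$
with the action on $M_2$ given by conjugation by the Pauli matrices.
Then $\af_g$ is implemented in the weak closure by a unitary $W_g,$
and $\af_h (W_g) = - W_g$ for $g \neq 1$ and $h \notin \{ 1, g \}.$
In Lemma~\ref{L:Traces}, $x_g$ is a scalar multiple of $W_g,$
and it is $G$-invariant since $G$ is abelian.
So $x_g = 0$ for $g \neq 1,$ and $\af$ has only induced traces.
By Theorem~5.5 of~\cite{ELPW},
$\af$ does not have the tracial Rokhlin property.
\end{rmk}

\section{An obstruction from property~(T)}\label{Sec:Obs}

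Both of our counterexamples rest on one index computation,
which is carried out in this section.
Fix an infinite countable subgroup $\Gamma \subset {\mathrm{SO}} (5)$
with Kazhdan's property~(T).
Such subgroups exist, by Margulis~\cite{Mg} and Sullivan~\cite{Sl}.
Let $\nu$ be the given representation of $\Gamma$ on $\C^5.$
The group $\Gamma$ is finitely generated,
and $C^* (\Gamma)$ contains a projection, the Kazhdan projection,
which acts in every unitary representation
as the projection onto the invariant vectors~\cite{AW}.

Let $C$ be a unital C*-algebra.
A {\emph{representation over $C$}}
is a homomorphism $\pi \colon C^* (\Gamma) \to M_r (C),$
not necessarily unital.
Two of them are {\emph{equivalent}} if there is a rectangular matrix $v$
over $C$ with $v^* v = \pi_1 (1)$ and $v \pi_1 (\cdot) v^* = \pi_2.$
We write ${\mathbf{1}}$ for the representation $\gm \mapsto 1_C.$

\begin{dfn}\label{D:Obs}
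A unital C*-algebra $C$ is {\emph{obstructed}}
if there are a representation $\pi$ over $C$ and an integer $k > 5$
such that $\pi^{\oplus k}$ is equivalent
to $(\nu \otimes \pi) \oplus {\mathbf{1}}.$
\end{dfn}

Set
\[
D (C) = \big\{ f \in C ([-1, 1], \, C) \colon f (1), f (-1) \in \C 1 \big\}.
\]
Let $t \in D (C)$ be the coordinate function.
The {\emph{flip}} is the automorphism of $D (C)$
induced by $t \mapsto - t.$
Ultraproducts in this section are taken with respect to the operator norm.

\begin{prp}\label{P:Index}
Let $C$ be obstructed,
and let $\ph \colon D (C) \to \prod_{\om} M_{s (n)}$
be a unital homomorphism.
Let $w_n \in M_{s (n)}$ be symmetries such that
$\ph$ intertwines the flip with conjugation by $w = (w_n).$
Then $\Tr (w_n) = 0$ for $\om$-almost all $n.$
\end{prp}

\begin{proof}
Let $I$ be a countable set of finite dimensional
unitary representations $(\eta, H_{\eta})$ of $\Gamma$
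which is closed under $\eta \mapsto \nu \otimes \eta$
and contains the conjugate of every irreducible subrepresentation
of every tensor power of $\nu.$
Set
\[
Y = \prod_{\eta \in I} L (H_{\eta})
\qquad {\text{and}} \qquad
\cN = \prod_{\om} (M_{s (n)} \otimes Y).
\]
The range of $\ph$ commutes with $Y$ in $\cN,$
so we obtain a homomorphism
\[
\ph_Y \colon C_0 ((-1, 1)) \otimes (C \otimes_{\max} Y) \to \cN.
\]
Set $H = \ph (t)$ and $\chi (t) = (1 - t^2)^{1/2}.$
For a projection $P \in M_r (C \otimes_{\max} Y),$ define
\[
\Sigma (P) = H + \ph_Y \big( \chi \otimes (2 P - 1) \big) w \in M_r (\cN).
\]
The element $\ph_Y (\chi \otimes (2 P - 1))$ is selfadjoint,
commutes with $H$ and $w,$ and has square $1 - H^2.$
Since $w H = - H w,$ it follows that $\Sigma (P)$ is a symmetry.

Lift $\Sigma (P)$ to symmetries in $M_r \otimes M_{s (n)} \otimes Y.$
Their unnormalized traces in the coordinates of $Y$
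form a sequence of functions $I \to \Z,$
and so an element $\Tr (\Sigma (P))$ of the ultrapower of the group $\Z^I.$
Close symmetries are unitarily equivalent,
so this element does not depend on the lift,
and depends only on the homotopy class of $P.$
It is additive for direct sums.
Thus
\[
\ind (P) = \Tr (\Sigma (P)) - \Tr (\Sigma (0_r))
\]
defines a homomorphism on $K_0 (C \otimes_{\max} Y).$

Let $e = (e_{\eta}) \in Y$ be a projection. Then
\[
\Sigma (1 \otimes e) = (H + \chi (H) w) e + (H - \chi (H) w) (1 - e).
\]
Replacing $H$ by $\lambda H,$ for $\lambda \in [0, 1],$
gives a homotopy of symmetries.
So $\ind (1 \otimes e)$ is represented by the functions
$\eta \mapsto 2 \Tr (w_n) \, {\mathrm{rank}} (e_{\eta}).$

For a representation $\pi$ over $C,$
let $P (\pi)$ be the image of the Kazhdan projection under
$\gm \mapsto \pi (\gm) \otimes (\eta (\gm))_{\eta \in I}.$
Its class in $K_0 (C \otimes_{\max} Y)$ is additive in $\pi,$
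and is unchanged by equivalence.
Take $\pi$ and $k$ as in Definition~\ref{D:Obs},
and let the functions $m_n \colon I \to \Z$ represent $\ind (P (\pi)).$
We may assume that $| m_n (\eta) | \leq 2 r s (n) \dim (\eta).$
The projection $P (\nu \otimes \pi)$ is the image of $P (\pi)$
under the homomorphism $Y \to M_5 \otimes Y$
given by $y \mapsto (y_{\nu \otimes \eta})_{\eta \in I}.$
So its index is represented by $\eta \mapsto m_n (\nu \otimes \eta).$
Also, $P ({\mathbf{1}}) = 1 \otimes e,$
where $e_{\eta}$ is the projection onto the invariant vectors of $\eta.$
Therefore, for $\om$-almost all $n,$ we have
\[
k m_n (\eta) = m_n (\nu \otimes \eta) + 2 \Tr (w_n) \dim (\eta^{\Gamma})
\qquad {\text{for all $\eta \in I.$}}
\]

Fix such an $n$ and iterate this equation.
Since $k > 5,$ the remainder $k^{- i} m_n (\nu^{\otimes i} \otimes \eta)$
tends to zero, and
\[
m_n (\eta) = 2 \Tr (w_n) \sum_{i = 0}^{\infty}
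  k^{- i - 1} \dim \big( (\nu^{\otimes i} \otimes \eta)^{\Gamma} \big).
\]
The matrix coefficients of the tensor powers of $\nu$
span an algebra of functions which separates the points of $\Gamma,$
and which is therefore infinite dimensional.
So there are arbitrarily large $j$ for which some irreducible representation
occurs in $\nu^{\otimes j}$ and in no lower tensor power.
If $\eta$ is its conjugate,
the sum above is strictly positive
and at most $\sum_{i \geq j} 5^i k^{- i - 1}.$
This bound tends to zero as $j \to \infty,$
while $m_n (\eta)$ is an integer.
Hence $\Tr (w_n) = 0.$
\end{proof}

\begin{cor}\label{C:NotMF}
An obstructed C*-algebra has no nonzero homomorphism
to an ultraproduct of matrix algebras.
In particular, it is not MF and has no quasidiagonal tracial state.
\end{cor}

\begin{proof}
After cutting down, such a homomorphism $\psi$ would be unital.
Apply Proposition~\ref{P:Index} with $\ph (f) = \psi (f (0))$ and $w_n = 1.$
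\end{proof}

\section{Groups which are not locally finite}\label{Sec:NonLF}

We now show that Theorem~\ref{T:Main} holds for no other countable group.
The algebra will be generated by a UHF algebra and some elements
of its weak closure.
It is related to the nonnuclear algebras of Dadarlat~\cite{Dd}.
The following criterion is used both here and in Section~\ref{Sec:Z2}.

\begin{lem}\label{L:Crit}
Let $N$ be a von Neumann algebra with a faithful normal tracial state $\ta,$
let $U \subset N$ be an infinite dimensional unital UHF subalgebra,
and let $p_n \in U$ be projections with $\ta (p_n) \to 1.$
Let $A \subset N$ be a C*-algebra which contains $U$
and is generated by countably many elements $a$ such that
\begin{equation}\label{Eq:Crit}
\lim_{n \to \infty} \| [p_n, a] \| = 0
\qquad {\text{and}} \qquad
\lim_{n \to \infty} \dist (p_n a p_n, \, U) = 0.
\end{equation}
Then $A$ is simple, has tracial rank zero, and has a unique tracial state.
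\end{lem}

\begin{proof}
The elements satisfying~(\ref{Eq:Crit}) form a C*-algebra,
so~(\ref{Eq:Crit}) holds for all $a \in A.$
Let $x \in A_+$ have norm $1.$
Since $p_n \to 1$ strongly, $\| p_n x p_n \| \to 1.$
So there are $n$ and $b \in U_+,$ with finite spectrum,
such that $\| b \| > \frac{3}{4}$ and $\| b - p_n x p_n \| < \frac{1}{4}.$
The spectral projection $f$ of $b$ for $\big[ \frac{3}{4}, \infty \big)$
is nonzero, and $f p_n x p_n f \geq \frac{1}{2} f.$
So $f \precsim x.$
As $f$ is full in $U,$ the algebra $A$ is simple.
For large $n$ we have $\ta (1 - p_n) < \ta (f),$
whence $1 - p_n \precsim f \precsim x.$
Since $p_n U p_n$ is AF, (\ref{Eq:Crit})~gives tracial rank zero.
Finally, any $\sm \in T (A)$ agrees with $\ta$ on $U,$
and $\sm (a) = \lim_n \sm (p_n a p_n)$ for $a \in A.$
By~(\ref{Eq:Crit}), $\sm = \ta.$
\end{proof}

If $Q$ is another UHF algebra, the lemma also applies to $A \otimes Q,$
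using $U \otimes Q$ and $p_n \otimes 1.$

\begin{thm}\label{T:NonLF}
Let $G$ be a countable group which is not locally finite.
Then there are an \idssuca\ $A,$
with tracial rank zero and a unique tracial state,
and a strongly outer action $\af$ of $G$ on $A,$ such that
$C^*_{\mathrm{r}} (G, A, \af)$ is simple, has a unique tracial state,
and is obstructed.
In particular, the crossed product is not MF
and does not have tracial rank zero.

When $G = \Z,$ we can also arrange the following.
For every $n \in \N,$ finite $\cF \subset A,$ and $\ep > 0,$
there are projections $e_j \in A,$ for $j \in \Z / n \Z,$ with sum $1,$
such that $\af_1 (e_j) = e_{j + 1}$
and $\| [e_j, a] \| < \ep$ for $a \in \cF.$
\end{thm}

\begin{proof}
Step~1: The construction.
Let $S \subset G \setminus \{ 1 \}$ be a finite symmetric set
which generates an infinite subgroup.
By K\"{o}nig's Lemma, there are distinct elements $h_0, h_1, \ldots \in G$
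such that $s_j = h_j^{-1} h_{j - 1}$ is in $S$ for all $j \geq 1.$
Set
\[
\cV = \C \oplus \bigoplus_{s \in S} \C^5
\qquad {\text{and}} \qquad
k = \dim (\cV) = 1 + 5 \, \card (S).
\]
Let $q_0$ and $q_s$ be the projections onto the summands.
Let $\nu_s (\gm) \in L (\cV)$ be $\nu (\gm)$ on the summand labelled $s,$
and zero on the others.
Let $U = \bigotimes_{g \in G} L (\cV),$
and let $N$ be its weak closure with respect to its trace $\ta.$
Write $b^{(g)}$ for the copy of $b \in L (\cV)$ at the site $g.$
Let $\af$ be the Bernoulli action on $N,$
given by $\af_h (b^{(g)}) = b^{(h g)}.$

The commuting projections $q_0^{(g)}$ and $q_s^{(g)}$
describe independent random labels on the sites.
We read the label $0$ as ``stop'',
and the label $s$ at $g$ as an arrow from $g$ to $g s.$
For $j \geq 0,$ define
\[
\pi_j (\gm) = \af_{h_j^{-1}} \Big( q_0^{(h_0)}
   \prod_{i = 1}^{j} \nu_{s_i} (\gm)^{(h_i)} \Big).
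\]
On the event $\pi_j (1),$
the path which starts at the site $1$ and follows the arrows
passes through $j$ distinct sites labelled by arrows, and then stops.
So the projections $\pi_j (1)$ are mutually orthogonal.
We may therefore define representations of $\Gamma$ in $N$ by
\[
\pi^s (\gm) = \sum_{j \geq 0, \,\, s_{j + 1} = s} \pi_j (\gm)
\qquad {\text{and}} \qquad
\pi (\gm) = \sum_{s \in S} \pi^s (\gm).
\]
Let $A$ be the $G$-invariant C*-algebra generated by $U$
and all the elements $\af_g (\pi^s (\gm)).$

Step~2: The hypotheses of Lemma~\ref{L:Crit} hold.
Let $W \subset G$ be finite, and let $L \in \N.$
Let $p_{W, L}$ be the following event:
there is no path of $L$ distinct sites outside $W,$ all labelled by arrows,
which starts in $W S$ and follows the arrows.
It involves only finitely many sites, none of them in $W.$
So $p_{W, L}$ is in $U$ and commutes with the tensor factors at sites in $W.$
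It commutes with every $\af_g (\pi^s (\gm)),$
because $\nu_s (\gm)$ commutes with the label projections.
Also,
\[
\ta (1 - p_{W, L}) \leq \card (W S) (1 - 1/k)^L.
\]
A path of distinct sites which starts in $W$ and follows the arrows
has at most $\card (W)$ maximal runs outside $W,$
each starting in $W S.$
So $p_{W, L} \af_g (\pi_j (1)) = 0$ if $g \in W$ and $j > L \, \card (W).$
Thus $p_{W, L} \af_g (\pi^s (\gm)) \in U$ for $g \in W.$
Now let $W_n$ increase to $G,$
and take $p_n = p_{W_n, L_n}$ with $L_n$ sufficiently large.

So $A$ is simple, with tracial rank zero and a unique trace,
and its weak closure is $N.$
The sequence $\big( q_0^{(h_j)} \big)_j$ is central in $N.$
For $g \neq 1,$ the automorphism $\af_g$ moves its terms
by a fixed positive distance in $\| \cdot \|_{2, \ta}.$
Hence $\af$ is strongly outer.
The reduced crossed product $B$ is simple by Theorem~3.1 of~\cite{Ks},
and has a unique trace by Lemma~\ref{L:Traces}.

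Step~3: $B$ is obstructed.
With $s = s_{j + 1},$ we have
$\pi_{j + 1} (\gm) = \nu_s (\gm)^{(1)} \af_s (\pi_j (\gm)),$
and $\af_s (\pi_j (\gm))$ does not involve the site $1.$
Summing over $j$ gives
\[
\pi (\gm) = q_0^{(1)} + \sum_{s \in S} \nu_s (\gm)^{(1)} \af_s (\pi^s (\gm)),
\]
in which $\af_s (\pi^s (\gm))$ commutes with $L (\cV)^{(1)}.$
Let $\Theta \in L (\cV) \otimes A = M_k (A)$ be the unitary
which exchanges the matrix factor with the factor at the site $1.$
Then
\[
\Theta (1 \otimes \pi (\gm)) \Theta^*
 = q_0 \otimes 1 + \sum_{s \in S} \nu_s (\gm) \otimes \af_s (\pi^s (\gm)).
\]
So $\pi^{\oplus k}$ is equivalent to
${\mathbf{1}} \oplus \bigoplus_s \nu \otimes (\af_s \circ \pi^s).$
Over $B,$ the unitary $u_s$ makes $\af_s \circ \pi^s$ equivalent to $\pi^s,$
and $\bigoplus_s \pi^s$ is equivalent to $\pi.$
This verifies Definition~\ref{D:Obs}.
Corollary~\ref{C:NotMF} and Proposition~\ref{P:Facts}(\ref{F:QD})
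give the stated consequences.

Step~4: The case $G = \Z.$
On $Q = \bigotimes_{l} M_{l!},$ let $\beta$ be the tensor product
of the conjugations by the cyclic shift matrices.
Replace $(A, \af)$ by $(A \otimes Q, \, \af \otimes \beta).$
Step~2 still applies.
The new crossed product contains the old one unitally, so it is obstructed.
The projections $e_j$ can be taken to be diagonal projections
in $M_{l!}$ for large $l.$
\end{proof}

\begin{cor}\label{C:Char}
For a countable group $G,$ the following are equivalent.
In (2) and (3), $A$ ranges over the infinite dimensional
simple separable unital C*-algebras with tracial rank zero.
\begin{enumerate}
\item
$G$ is locally finite.
\item
$C^*_{\mathrm{r}} (G, A, \af)$ has tracial rank zero
whenever $\af$ has only induced traces.
\item
$C^*_{\mathrm{r}} (G, A, \af)$ has tracial rank zero
whenever $\af$ is strongly outer.
\end{enumerate}
\end{cor}

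\begin{proof}
Combine Theorem~\ref{T:Main}, Lemma~\ref{L:Traces},
and Theorem~\ref{T:NonLF}.
\end{proof}

\section{An automorphism of order two}\label{Sec:Z2}

This section shows that one additional extreme trace
can destroy tracial rank zero, even when real rank zero survives.
We construct approximate equivariant images of $D (C),$
with $C$ obstructed, in algebras with tracial rank zero.
The finite dimensional corners are obtained by a slow rotation,
in the spirit of Voiculescu's homotopy argument~\cite{Vc}.
This rotation mixes even and odd vectors,
so it is not available in the crossed product.
The use of a gap between equivariant and ordinary K-theory
recalls Blackadar's symmetry of the CAR algebra~\cite{Bl}.

We first fix an obstructed algebra.
Let $\cV = \C^5 \oplus \C,$ let $q$ be the projection onto $\C,$
and set $\nu_0 = \nu \oplus 0.$
Let $R$ be the weak closure of $\bigotimes_{i \geq 1} L (\cV)$
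with respect to its trace.
We call $q^{(i)}$ a stop at position $i.$
The projections $E_j = (1 - q)^{\otimes (j - 1)} \otimes q,$ for $j \geq 1,$
have sum $1.$
Set
\[
\pi (\gm) = \sum_{j \geq 1} \nu_0 (\gm)^{\otimes (j - 1)} \otimes q \in R.
\]
In $M_6 (R) = L (\cV) \otimes R,$ regard the first factor as position $0.$
Let $C_j$ be the unitary on positions $0, \ldots, j$ given by
$\xi_0 \otimes \xi_1 \otimes \cdots \otimes \xi_j \mapsto
 \xi_1 \otimes \cdots \otimes \xi_j \otimes \xi_0.$
Then $V = \sum_j C_j (1 \otimes E_j)$ is unitary, and
\[
V (1 \otimes \pi (\gm)) V^* = q \otimes 1 + \nu_0 (\gm) \otimes \pi (\gm).
\]
Let $X \subset R$ be the finite set of contractions consisting of $1,$
the entries of $V$ and $V^*,$
and the elements $\pi (\gm)$ for $\gm$
in a finite symmetric generating set.
Then $C = C^* (X)$ is obstructed, with $k = 6.$

\begin{lem}\label{L:Local}
Let $I \subset \N$ be a finite interval,
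let $Z = \sum_{i \in I} q^{(i)},$ and let $x \in X.$
\begin{enumerate}
\item\label{Loc:1}
$\chi_{\{ a \}} (Z) \, x \, \chi_{\{ b \}} (Z) = 0$
whenever $| a - b | > 1.$
\item\label{Loc:2}
$x \chi_{[2, \infty)} (Z)$ is in $\bigotimes_{i \leq \max (I)} L (\cV).$
\end{enumerate}
\end{lem}

\begin{proof}
The operators $\pi (\gm)$ commute with $Z.$
Among the positions $i \geq 1,$
the term $C_j (1 \otimes E_j)$ can only create a stop at $j - 1$
and remove one at $j.$
This proves~(\ref{Loc:1}).
If $j > \max (I),$ then $Z = 0$ on $E_j,$
and $Z \leq 1$ on the range of $C_j (1 \otimes E_j).$
So only terms with $j \leq \max (I)$ contribute in~(\ref{Loc:2}).
\end{proof}

Next we define some functions from $[0, \infty)$ to $M_3.$
Let $\xi, \xi', \zeta$ be an orthonormal basis of $\C^3,$
and let $w_0 = {\mathrm{diag}} (1, 1, -1).$
Write $[\eta]$ for the projection onto $\C \eta,$
and $\eta \leftrightarrow \zeta$ for the operator
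$\eta \zeta^* + \zeta \eta^*.$
Let $g,$ $a,$ $c,$ and $1 - b$ be the continuous functions
which decrease linearly from $1$ to $0$ on
$[1, 2],$ $[2, 3],$ $[3, 4],$ and $[4, 5]$ respectively,
and are constant on either side.
Set
\[
S (u) = a (u) (\xi \leftrightarrow \zeta) + b (u) (\xi' \leftrightarrow \zeta),
\qquad
T (u) = g (u) [\xi'],
\]
\[
p (u) = \begin{cases} 0 & u < 2 \\ [\xi + c (u) \zeta] & u \geq 2, \end{cases}
\qquad
P (u) = \begin{cases} 1 & u < 5 \\ [\xi] & u \geq 5. \end{cases}
\]
The following properties are checked on each unit interval.
\begin{itemize}
\item
$S$ and $T$ are selfadjoint contractions with Lipschitz constant $1,$
and $S T = 0.$
The symmetry $w_0$ anticommutes with $S$ and commutes with $T$ and $P.$
\item
For $u \leq 1,$ we have $T = [\xi']$ and $S^2 = 1 - T.$
\item
$P$ commutes with $S$ and $T,$ and $(1 - P) T = 0$ and $(1 - P) S^2 = 1 - P.$
\item
$p \leq P,$ $p T = 0,$ and $S p = a p.$
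The functions $(1 - a^2) p$ and $(1 - a^2)^2 p$ are Lipschitz.
\end{itemize}

Fix $m \in \N$ and set $L_n = 2^n m.$
Partition $\N$ into consecutive finite intervals $I_1, I_2, \ldots,$
and let $Z_n = \sum_{i \in I_n} q^{(i)}.$
Take the intervals so long that
$r_n = \chi_{[0, 5 L_n)} (Z_n)$ has trace at most $2^{- n}.$
Let ${\mathcal{H}}$ be the infinite tensor product of copies of $\C^3$
with respect to the vector $\xi,$
and set $\cR = R \mathbin{\overline{\otimes}} L ({\mathcal{H}}).$
Identify $R$ with $R \otimes 1,$
and let $w \in \cR$ be the tensor product of the copies of $w_0.$
Let $F_n \subset \cR$ be the full matrix algebra generated by
the positions in $I_1 \cup \cdots \cup I_n$
and the first $n$ factors of ${\mathcal{H}}.$

For a function $f \colon [0, \infty) \to M_3,$
let $f_n = f (Z_n / L_n) \in F_n,$
with $M_3$ acting on the $n$th factor of ${\mathcal{H}}.$
This defines $S_n,$ $T_n,$ $p_n,$ and $P_n.$
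Operators with different indices commute.
Suppose $x$ is a contraction which satisfies
Lemma~\ref{L:Local}(\ref{Loc:1}) for $Z_n$
and commutes with the $n$th copy of $M_3.$
Then $x$ is a sum of three contractions,
which change $Z_n$ by $-1,$ $0,$ and $1,$ and so
\begin{equation}\label{Eq:Lip}
\| [f_n, x] \| \leq 2 \, {\mathrm{Lip}} (f) / L_n.
\end{equation}
Define
\[
H^{(n)} = \sum_{l \geq n} T_n T_{n + 1} \cdots T_{l - 1} S_l
\qquad {\text{and}} \qquad
H = H^{(1)}.
\]
The terms are mutually orthogonal selfadjoint contractions,
so these sums converge strongly to selfadjoint contractions.
For $x \in X,$ set
\[
y_x = (1 - H^2) x (1 - H^2).
\]

\begin{lem}\label{L:Rotate}
Let $x \in X.$
\begin{enumerate}
\item\label{R:1}
$w H w = - H,$ $w y_x w = y_x,$ and $\| [H, x] \| \leq 4 / m.$
\item\label{R:2}
$P_n$ commutes with $H$ and $y_x$ for all $n.$
\item\label{R:3}
$p_n$ commutes with $H,$ and $\| [p_n, y_x] \| \to 0.$
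\item\label{R:4}
$p_n H p_n$ and $p_n y_x p_n$ are in $F_n.$
\end{enumerate}
\end{lem}

\begin{proof}
The relations involving $w$ are clear,
as is the fact that $P_n$ and $p_n$ commute with $H$ and $H^{(n)}.$
Use $H^{(n)} = S_n + T_n H^{(n + 1)}$ and~(\ref{Eq:Lip})
to bound the commutator of $x$ with any partial sum of $H$
by $\sum_n 4 / L_n = 4 / m.$
This proves~(\ref{R:1}).

Fix $n.$
Let $J$ be the projection on which $Z_i \leq 1$ for all $i < n,$
and let $J'$ be the projection on which $Z_i \leq 2$ for all $i < n.$
By Lemma~\ref{L:Local}, $x (1 - J) \in F_{n - 1}$ and $x J = J' x J.$
Let $\Pi$ be the projection $[\xi']^{\otimes (n - 1)}$
on the first $n - 1$ factors of ${\mathcal{H}},$
and set $h = 1 - (H^{(n)})^2.$
On $J'$ we have $Z_i / L_i \leq 1$ for $i < n,$
so there $T_i$ is a projection and $S_i^2 = 1 - T_i.$
The first $n - 1$ terms of $H^2$ then telescope,
giving $(1 - H^2) J' = h \Pi J'.$
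With $x' = x J \Pi,$ we get
\[
y_x = (1 - H^2) x (1 - J) (1 - H^2) + h x' h.
\]
The first term commutes with both $P_n$ and $p_n.$
Since $(1 - P_n) h = 0,$ the second commutes with $P_n.$
This proves~(\ref{R:2}).
Next, $p_n h = ((1 - a^2) p)_n$ and $p_n h^2 = ((1 - a^2)^2 p)_n,$ and
\[
[p_n, \, h x' h] = [p_n h, \, x'] h + h [p_n h, \, x'] - [p_n h^2, \, x'].
\]
So~(\ref{R:3}) follows from~(\ref{Eq:Lip}).
Finally, $p_n T_n = 0$ implies $p_n H \in F_n,$
and $p_n \leq \chi_{[2, \infty)} (Z_n).$
So~(\ref{R:4}) follows from Lemma~\ref{L:Local}(\ref{Loc:2}).
\end{proof}

\begin{thm}\label{T:Z2}
There are an \idssuca\ $A,$
with tracial rank zero and a unique tracial state,
and an action $\af$ of $\Z_2$ on $A,$ such that
$C^* (\Z_2, A, \af)$ is simple, has real rank zero and stable rank one,
has exactly two extreme tracial states,
and has a tracial state which is not quasidiagonal.
In particular, $C^* (\Z_2, A, \af)$ does not have tracial rank zero.
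\end{thm}

\begin{proof}
Step~1: An action for each $m.$
Let $P_{\infty} = \prod_n P_n.$
In the product basis of ${\mathcal{H}},$ this projection is diagonal.
Its entry at a basis vector is the product of the $r_n$
over those $n$ at which the vector differs from $\xi.$
With $\ta_R$ the trace on $R,$ we therefore have
\[
(\ta_R \otimes \Tr) (P_{\infty}) = \prod_n (1 + 2 \ta_R (r_n)) \leq \exp (2)
\qquad {\text{and}} \qquad
(\ta_R \otimes \Tr) (w P_{\infty}) = 1.
\]
So $N = P_{\infty} \cR P_{\infty}$ has a faithful normal tracial state $\ta,$
and the symmetry $W = w P_{\infty} \in N$ satisfies $\ta (W) \geq \exp (-2).$
The algebras $P_{\infty} F_n P_{\infty}$ form an increasing sequence
of full matrix algebras, each normalized by $W.$
Let $U$ be the closure of their union.
The projection $p_n P_{\infty} \in U$
commutes with $P_{\infty} F_{n - 1} P_{\infty}.$
It dominates $e_n = (1 - r_n) P_{\infty},$
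and $\ta (1 - e_n) \leq 3 \cdot 2^{- n}.$

Let $A (m) \subset N$ be generated by $U,$ $H P_{\infty},$
and the elements $y_x P_{\infty}$ for $x \in X.$
By Lemmas \ref{L:Rotate} and~\ref{L:Crit},
$A (m)$ is simple, with tracial rank zero and a unique trace.
Conjugation by $W$ defines an action of $\Z_2$ on $A (m).$
Let $B (m)$ be the crossed product, with standard symmetry $u (m).$

The sequence $(p_n P_{\infty})$ is central in $A (m).$
On the nonzero projection where $Z_n = 2 L_n,$
conjugation by $W$ turns $[\xi + \zeta]$ into $[\xi - \zeta],$
so it moves $p_n P_{\infty}$ by $1$ in norm.
Thus the action is outer,
and $B (m)$ is simple by Theorem~3.1 of~\cite{Ks}.
On the other hand, $W$ is in the weak closure of $U.$
By Lemma~\ref{L:Traces}, every tracial state on $B (m)$ satisfies
$\sm (a u (m)) = \lambda \ta (a W)$ for all $a \in A (m),$
with $\lambda \in [-1, 1].$
The values $\lambda = \pm 1$ are given by the homomorphisms $B (m) \to N$
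which send $u (m)$ to $\pm W.$
So there are exactly two extreme traces.
Let $\sm_m$ be the one with $\lambda = 1.$

Step~2: Some $\sm_m$ is not quasidiagonal.
Neither $\cR,$ $C,$ nor $w$ depends on $m.$
Letting $m$ vary, regard $H,$ $P_{\infty},$ and $y_x$
as elements of $l^{\infty} (\N, \cR) / c_0 (\N, \cR).$
There $H$ commutes with $C,$ by Lemma~\ref{L:Rotate}(\ref{R:1}).
So $t \mapsto H$ defines a homomorphism on $C ([-1, 1], C),$
which intertwines the flip with $\Ad (w).$
The algebra $D (C)$ is generated by $1,$ $t,$
and the elements $(1 - t^2)^2 x$ for $x \in X.$
Their images $1,$ $H,$ and $y_x$ commute with $P_{\infty}.$
Cutting down by $P_{\infty}$ thus gives a unital homomorphism
\[
\psi \colon D (C) \to \prod_m A (m) \Big/ \bigoplus_m A (m)
 \subset \prod_m B (m) \Big/ \bigoplus_m B (m),
\]
which intertwines the flip with conjugation by $u = (u (m))_m.$

Suppose every $\sm_m$ is quasidiagonal.
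Lift a countable dense subset of $C^* (\psi (D (C)), u)$ to sequences.
Choose unital completely positive maps $\beta_m \colon B (m) \to M_{s (m)}$
which are multiplicative to within $1/m$
on the $m$th coordinates of the first $m$ of these sequences,
and such that $| \tr (\beta_m (u (m))) - \sm_m (u (m)) | < 1/m.$
They induce a unital homomorphism
$\beta \colon C^* (\psi (D (C)), u) \to \prod_{\om} M_{s (m)}.$
Lift $\beta (u)$ to symmetries $w_m.$
Then $\lim_{\om} \tr (w_m) \geq \exp (-2).$
This contradicts Proposition~\ref{P:Index}, applied to $\beta \circ \psi.$

Step~3: Real rank and stable rank.
Fix $m$ such that $\sm_m$ is not quasidiagonal.
Let $Q$ be an infinite dimensional UHF algebra,
let $A = A (m) \otimes Q,$ and let $\Z_2$ act trivially on $Q.$
Then $A$ has tracial rank zero and a unique trace.
The crossed product $B = B (m) \otimes Q$ is simple,
and has two extreme traces.
One of them restricts to $\sm_m$ on $B (m),$ and so is not quasidiagonal.
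By Proposition~\ref{P:Facts}(\ref{F:QD}),
$B$ does not have tracial rank zero.

By Theorem~1.4 of~\cite{BKR},
a finite simple separable unital approximately divisible C*-algebra
has stable rank one,
and has real rank zero if its projections distinguish
its normalized 2-quasitraces.
Since $B$ is finite and approximately divisible,
it remains to check the last condition.

The algebra $B_0 = C^* (\Z_2, \, U \otimes Q) \subset B$ is AF.
The projections $e_n$ are invariant and satisfy $e_n \leq p_n P_{\infty}.$
So~(\ref{Eq:Crit}) gives $\dist (e_n b e_n, B_0) \to 0$ for all $b \in B.$
Let $\rho$ be a normalized 2-quasitrace on $B.$
It is order preserving and norm continuous
(Corollary~II.2.5 of~\cite{BH}).
So it restricts to a trace on $B_0,$
and $\rho (1 - e_n) = \ta (1 - e_n) \to 0.$
For $0 \leq b \leq 1$ we have
$\rho (e_n b e_n) = \rho (b^{1/2} e_n b^{1/2}) \leq \rho (b).$
Applying this also to $1 - b$ gives
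\[
\rho (e_n b e_n) \leq \rho (b) \leq \rho (e_n b e_n) + \rho (1 - e_n).
\]
Thus $\rho$ is determined by its restriction to $B_0,$
and hence by its values on projections.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} C.~A.\ Akemann and M.~E.\ Walter,
{\emph{Unbounded negative definite functions}},
Canad.\ J.\ Math.\ {\textbf{33}} (1981), 862--871.

\bibitem{Bd} E.~B\'{e}dos,
{\emph{On the uniqueness of the trace on some simple C*-algebras}},
J.~Operator Theory {\textbf{30}} (1993), 149--160.

\bibitem{Bl} B.~Blackadar,
{\emph{Symmetries of the CAR algebra}},
Ann.\ of Math.\ {\textbf{131}} (1990), 589--623.

\bibitem{BH} B.~Blackadar and D.~Handelman,
{\emph{Dimension functions and traces on C*-algebras}},
J.~Funct.\ Anal.\ {\textbf{45}} (1982), 297--340.

\bibitem{BKR} B.~Blackadar, A.~Kumjian, and M.~R{\o}rdam,
{\emph{Approximately central matrix units and the structure of
noncommutative tori}},
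K-Theory {\textbf{6}} (1992), 267--284.

\bibitem{Br} N.~P.\ Brown,
{\emph{Invariant means and finite representation theory of C*-algebras}},
Mem.\ Amer.\ Math.\ Soc.\ {\textbf{184}} (2006), no.~865.

\bibitem{CETWW} J.~Castillejos, S.~Evington, A.~Tikuisis, S.~White,
and W.~Winter,
{\emph{Nuclear dimension of simple C*-algebras}},
Invent.\ Math.\ {\textbf{224}} (2021), 245--290.

\bibitem{Cn} A.~Connes,
{\emph{Classification of injective factors}},
Ann.\ of Math.\ {\textbf{104}} (1976), 73--115.

\bibitem{Dd} M.~Dadarlat,
{\emph{Nonnuclear subalgebras of AF algebras}},
Amer.\ J.\ Math.\ {\textbf{122}} (2000), 581--597.

\bibitem{ELPW} S.~Echterhoff, W.~L\"{u}ck, N.~C.\ Phillips, and S.~Walters,
{\emph{The structure of crossed products of irrational rotation algebras
by finite subgroups of ${\mathrm{SL}}_2 (\Z)$}},
J.~Reine Angew.\ Math.\ {\textbf{639}} (2010), 173--221.

\bibitem{El} G.~A.\ Elliott,
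{\emph{A classification of certain simple C*-algebras}},
in: Quantum and Non-Commutative Analysis, Kluwer, 1993, 373--385.

\bibitem{ELNW} G.~A.\ Elliott, C.~G.\ Li, Z.~Niu, and Q.~Wang,
{\emph{Weak tracial approximation and a weak Rokhlin property
for C*-dynamical systems}}, arXiv:2610.37558.

\bibitem{FW} X.~Fang and Z.~Wang,
{\emph{A note on the weak tracial Rokhlin property for finite group actions
on simple unital C*-algebras}}, arXiv:2305.18754.

\bibitem{FG} M.~Forough and N.~Golestani,
{\emph{The weak tracial Rokhlin property for finite group actions
on simple C*-algebras}}, arXiv:1711.10818.

\bibitem{Ga} E.~Gardella,
{\emph{Equivariant ${\mathcal{Z}}$-stability for amenable actions}},
arXiv:2611.00995.

\bibitem{Ks} A.~Kishimoto,
{\emph{Outer automorphisms and reduced crossed products
of simple C*-algebras}},
Comm.\ Math.\ Phys.\ {\textbf{81}} (1981), 429--435.

\bibitem{Ln1} H.~Lin,
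{\emph{Tracially AF C*-algebras}},
Trans.\ Amer.\ Math.\ Soc.\ {\textbf{353}} (2001), 693--722.

\bibitem{Ln2} H.~Lin,
{\emph{The tracial topological rank of C*-algebras}},
Proc.\ London Math.\ Soc.\ {\textbf{83}} (2001), 199--234.

\bibitem{Ln3} H.~Lin,
{\emph{The Rokhlin property for automorphisms on simple C*-algebras}},
arXiv:math/0602513.

\bibitem{LO} H.~Lin and H.~Osaka,
{\emph{The Rokhlin property and the tracial topological rank}},
J.~Funct.\ Anal.\ {\textbf{218}} (2005), 475--494; arXiv:math/0402094.

\bibitem{Mg} G.~A.\ Margulis,
{\emph{Some remarks on invariant means}},
Monatsh.\ Math.\ {\textbf{90}} (1980), 233--235.

\bibitem{MS} H.~Matui and Y.~Sato,
{\emph{${\mathcal{Z}}$-stability of crossed products
by strongly outer actions II}},
Amer.\ J.\ Math.\ {\textbf{136}} (2014), 1441--1496.

\bibitem{Mc} D.~L.\ McLeish,
{\emph{Dependent central limit theorems and invariance principles}},
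Ann.\ Probab.\ {\textbf{2}} (1974), 620--628.

\bibitem{Mo} M.~Moradi,
{\emph{Quasidiagonal traces need not form a face}}, arXiv:2609.18793.

\bibitem{NW} Z.~Niu and Q.~Wang,
{\emph{A tracially AF algebra which is not ${\mathcal{Z}}$-absorbing}},
M\"{u}nster J.\ Math.\ {\textbf{14}} (2021), 41--57.

\bibitem{OA} OpenAI,
{\emph{Equivariant Jiang--Su stability for amenable actions
in the unital stably finite case}},
preprint, 2026, github.com/openai/math.

\bibitem{OP} H.~Osaka and N.~C.\ Phillips,
{\emph{Stable and real rank for crossed products by automorphisms
with the tracial Rokhlin property}},
Ergodic Theory Dynam.\ Systems {\textbf{26}} (2006), 1579--1621.

\bibitem{Oz} N.~Ozawa,
{\emph{The hyperfinite $\mathrm{II}_1$ factor is not quasidiagonal}},
arXiv:2609.08892.

\bibitem{Ph} N.~C.\ Phillips,
{\emph{The tracial Rokhlin property for actions of finite groups
on C*-algebras}},
Amer.\ J.\ Math.\ {\textbf{133}} (2011), 581--636.

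\bibitem{Sl} D.~Sullivan,
{\emph{For $n > 3$ there is only one finitely additive rotationally invariant
measure on the $n$-sphere defined on all Lebesgue measurable subsets}},
Bull.\ Amer.\ Math.\ Soc.\ {\textbf{4}} (1981), 121--123.

\bibitem{SW} G.~Szab\'{o} and L.~Wouters,
{\emph{Equivariant property Gamma and the tracial local-to-global principle
for C*-dynamics}}, arXiv:2301.12846.

\bibitem{Vc} D.~Voiculescu,
{\emph{A note on quasi-diagonal C*-algebras and homotopy}},
Duke Math.\ J.\ {\textbf{62}} (1991), 267--271.

\bibitem{Ws} S.~Wassermann,
{\emph{C*-algebras associated with groups with Kazhdan's property~T}},
Ann.\ of Math.\ {\textbf{134}} (1991), 423--431.

\end{thebibliography}

\end{document}
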